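\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\epsilon}
\newcommand{\ov}{\overline}

\title[Quantum Groups and Subregular $W$-Algebras]{Quantum Groups below the Coxeter Number and Fusion Rules of Subregular Affine $W$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

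\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We determine the semisimplified category generated by the adjoint and minuscule modules of a quantum group of type $D$ or $E$ at a root of unity of subregular order, which is less than the Coxeter number. It is a fusion category with an explicit Pieri rule. We identify its Hopf link matrix with the degenerate factor in the $S$-matrix of the rational subregular $W$-algebras. As an application we express the fusion rules of all these $W$-algebras, including the sporadic ones of types $E_7$ and $E_8$, through tensor products of tilting modules.

\section{Introduction}

The fusion rules of an affine vertex algebra at positive integral level have two descriptions. One comes from the modular $S$-matrix and the Verlinde formula. The other comes from tensor products of tilting modules over a quantum group \cite{A92}, \cite{AP}. The same is true of the rational principal $W$-algebras of simply laced type. At level $k=-h+p/q$, where $h$ is the Coxeter number and $p,q\geq h$, their fusion coefficients are products of two affine ones, attached to $p$ and to $q$ \cite{FKW}, \cite{AvE1}.

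When $q<h$ the principal nilpotent element must be replaced by a smaller one. Let $\g$ be of type $D_n$ ($n\geq4$), $E_6$, $E_7$ or $E_8$. Let $\al_*$ be the simple root at the trivalent vertex of its Dynkin diagram, and $a_*$ the coefficient of $\al_*$ in the highest root $\theta$. Throughout the paper
\begin{equation}\label{range}
h-a_*\leq q\leq h-1,\qquad (p,q)=1 .
\end{equation}
For $p\geq h$ Arakawa and van Ekeren \cite{AvE2} proved that the simple subregular $W$-algebra $\W=\W_{-h+p/q}(\g,f_{\mathrm{subreg}})$ is rational, and they computed its $S$-matrix. The factor attached to $p$ is again affine. The factor attached to $q$ is a degenerate Weyl group sum, and the authors call the resulting fusion rules ``rather mysterious''. They matched this factor with extensions of Virasoro minimal models, with five exceptions: $q=16,17$ for $E_7$ and $q=27,28,29$ for $E_8$. In the last case there are $44$ simple objects, and fusion coefficients as large as $92$ occur \cite{vE}.

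In this paper we show that the second factor also comes from the quantum group of $\g$. The root of unity has order less than $h$, so the alcove contains no regular weight. The simple objects are found on its walls.

Let $\al_1,\dots,\al_\ell$ be the simple roots and put $\al_0=-\theta$. A weight $y$ has labels $n_i(y)=(y,\al_i)+q\delta_{i0}$ for $0\leq i\leq\ell$. Let $\Sigma$ be the set of integral weights $\eta$ whose labels are nonnegative and of which exactly one vanishes. We write $o(\eta)$ for the corresponding vertex of the affine Dynkin diagram. In type $E$ the size of $\Sigma$ is as follows.
\[
\begin{array}{c|ccc|cccc|cccccc}
\g&&E_6&&&E_7&&&&&E_8&&&\\ \hline
q&9&10&11&14&15&16&17&24&25&26&27&28&29\\
|\Sigma|&1&6&21&1&4&13&32&1&2&6&12&25&44
\end{array}
\]
Put $\zeta^a=e^{-\pi ipa/q}$ for $a\in\Q$. The degenerate factor of \cite{AvE2} is, up to signs,
\begin{equation}\label{Cdef}
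C(\eta,\eta')=\frac14\sum_{w\in W}\eps(w)\,(w\al_{o(\eta)},\al_{o(\eta')})\,\zeta^{2(w\eta,\eta')},\qquad \eta,\eta'\in\Sigma .
\end{equation}

Let $U_\zeta$ be Lusztig's quantum group of $\g$. We call its adjoint and minuscule Weyl modules \emph{basic}. They are tilting modules, and we denote by $\T$ the ribbon category they generate in the semisimplification of the category of tilting modules.

\begin{thm}\label{thm1}
The category $\T$ is a fusion category. Its simple objects are simple Weyl modules $T_\eta$, indexed by $\eta\in\Sigma$, and its fusion ring $K(\T)$ does not depend on $p$.
\begin{enumerate}
\item For a basic module $V$ we have in $\T$
\[
T_\eta\otimes V\cong T_\eta^{\oplus m}\oplus\bigoplus_\mu T_{\eta+\mu}.
\]
Here $\mu$ runs over the nonzero weights of $V$ such that $\eta+\mu\in\Sigma$ and $o(\eta+\mu)$ is equal or adjacent to $o(\eta)$. We have $m=\#\{i\mid n_i(\eta)\geq2\}$ if $V$ is adjoint, and $m=0$ if $V$ is minuscule.
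\item The Hopf link invariant of $T_\eta$ and $T_{\eta'}$ is a fixed nonzero multiple of $\delta_\eta\delta_{\eta'}C(\eta,\eta')$, for certain signs $\delta_\eta$. If $p$ is coprime to $|P/Q|$ then $\T$ is modular.
\end{enumerate}
\end{thm}

So the $S$-matrix of $\W$ is built from two Hopf link matrices, as in the principal case. But there is a new feature. The vacuum module of $\W$ does not correspond to the label $\eta_\circ$ of the unit of $\T$. It corresponds to $\eta_*=\rho-\varpi_*$, where $\varpi_*$ is the fundamental weight dual to $\al_*$. The fusion rules therefore involve a division.

The irreducible $\W$-modules are denoted $M_{\nu,\eta}$, where $\eta\in\Sigma$ and $\nu-\rho$ is dominant integral of level $p-h$ (see Section \ref{secW}). We write $N_{\nu,\nu'}^{\nu''}$ for the fusion coefficients of the affine vertex algebra of level $p-h$, and $t_\eta\in K(\T)$ for the class of $T_\eta$.

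\begin{thm}\label{thm2}
The class $t_{\eta_*}$ is invertible in $K(\T)$. Define integers $b_{\eta,\eta'}^{\eta''}$ by
\[
t_\eta\,t_{\eta'}=t_{\eta_*}\sum_{\eta''\in\Sigma}b_{\eta,\eta'}^{\eta''}\,t_{\eta''}.
\]
Then for all $p\geq h$ coprime to $q$ the fusion product of $\W$-modules is
\[
M_{\nu,\eta}\boxtimes M_{\nu',\eta'}\cong\bigoplus_{\nu'',\eta''}N_{\nu,\nu'}^{\nu''}\,\bigl|b_{\eta,\eta'}^{\eta''}\bigr|\;M_{\nu'',\eta''}.
\]
\end{thm}

With two exceptions a Galois symmetry removes the division.

\begin{thm}\label{thm3}
Suppose $(\g,q)$ is neither $(E_7,17)$ nor $(E_8,29)$. Then there is a permutation $g$ of $\Sigma$, with $g\eta_\circ=\eta_*$, such that $|b_{g\eta,g\eta'}^{g\eta''}|$ is the multiplicity of $T_{\eta''}$ as a direct summand of $T_\eta\otimes T_{\eta'}$.
\end{thm}

Thus the formula of Frenkel, Kac and Wakimoto persists below the Coxeter number, with tilting multiplicities as its second factor. Theorem \ref{thm3} identifies three of the five exceptional fusion rules of \cite{AvE2} outright, and Theorem \ref{thm2} accounts for the other two. Theorem \ref{thm3} also applies to the two $W$-algebras conjectured in \cite{AvE2} to be unitary, which have $(\g,q)=(E_6,11)$ and $(E_7,16)$.

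These results fall short of a complete comparison in two ways. They concern $S$-matrices and fusion rules, and we do not construct a tensor functor between $\T$ and the category of $\W$-modules. They also leave open the nilpotent orbits below the subregular one.

We comment on the proofs and on earlier work. We use neither a Kazhdan--Lusztig equivalence nor a general tilting character formula. The weights that occur in $T_\eta\otimes V$ are described by subtrees of the affine Dynkin diagram, and for these the Jantzen sum formula suffices. The alcoves attached to paths in the diagram are those of Lusztig's subregular cell \cite{L}. For orders at least $h$, the tilting modules of this cell were studied by Rasmussen \cite{R} and by Ostrik and Utiralova \cite{OU}. In that range they all have dimension zero, whereas here those on the walls survive semisimplification. Tilting modules for $GL_n$ in characteristic less than $n$ were semisimplified in \cite{BEEO}. For fusion rules of exceptional $W$-algebras of type $A$ see \cite{AvE2} and \cite{ABEY}. The use of Galois symmetry in Theorem \ref{thm3} follows the idea of \cite{CG}.

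\emph{Notation.} The weight lattice, root lattice and Weyl group of $\g$ are $P$, $Q$ and $W$. Roots have norm $2$, and we identify $\h$ with $\h^*$. Simple roots are numbered as in Bourbaki, and $\varpi_0=0$. The symbol $\dim$ applied to a $U_\zeta$-module means quantum dimension.

\section{Preliminaries on Lie Algebras}

\subsection{Subregular Weights}

Let $I=\{0,\dots,\ell\}$ be the vertex set of the affine Dynkin diagram and let $a_i$ be the marks. Then $\sum a_i=h$ and $\sum a_in_i(y)=q$ for every $y$. The reflections $r_iy=y-n_i(y)\al_i$ generate the affine Weyl group $W_q=W\ltimes qQ$, which has fundamental domain $A=\{y\mid\text{all }n_i(y)\geq0\}$. We write $\ov w\in W$ for the linear part of $w\in W_q$.

The group $W_q$ acts on affine functions, with $r_jn_i=n_i-(\al_i,\al_j)n_j$. If $c$ is the coefficient of $n_0$ in $wn_u$ then
\begin{equation}\label{affroot}
(wn_u)(y)=(y,\ov w\al_u)+cq .
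\end{equation}
Since $q<h$, every element of $P\cap A$ has a vanishing label. An integral weight $y$ lies in $W_q\Sigma$ if and only if there is exactly one positive root $\al$ with $(y,\al)\in q\Z$. Otherwise there are at least two.

Let $P_+^d$ be the set of dominant integral $\la$ with $(\la,\theta)\leq d$.

\begin{lemma}\label{param}
Put $d_u=a_u-(h-q)$. The elements $\eta\in\Sigma$ with $o(\eta)=u$ are exactly the weights $\rho-\varpi_u+\la$ with $\la\in P_+^{d_u}$.
\end{lemma}

\begin{proof}
Write $n_i(\eta)=1-\delta_{iu}+m_i$. The conditions on $\eta$ become $m_i\in\Z_{\geq0}$, $m_u=0$ and $\sum a_im_i=d_u$. The second follows from the other two, since $d_u<a_u$.
\end{proof}

By (\ref{range}) we have $\eta_*\in\Sigma$. The marks along the arm of the diagram that starts at $0$ are $1,2,\dots,a_*$. We put $\eta_\circ=\rho-\varpi_u\in\Sigma$, where $u$ is the vertex of mark $h-q$ on this arm.

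\begin{lemma}\label{invertible}
If $p$ is coprime to $|P/Q|$ then the matrix $C$ is invertible.
\end{lemma}

\begin{proof}
Consider the space $E$ of functions $\phi:P/qQ\to\h$ satisfying $\phi(wy)=\eps(w)\,w\phi(y)$ for all $w\in W$. If $n_i(y)=0$ then $\phi(y)\in\C\al_i$. So $\phi$ vanishes at points of $A$ with two zero labels, and $E$ has the basis
\[
\phi_\eta=\sum_{w\in W}\eps(w)\,(w\al_{o(\eta)})\,\mathbf 1_{w\eta},\qquad\eta\in\Sigma,
\]
where $\mathbf 1_y$ is the indicator function of $y$. As $p$ is coprime to the order of $P/qQ$, the pairing $\zeta^{2(y,y')}$ on this group is perfect. Its Fourier transform is therefore an automorphism of $E$, and it sends $\phi_\eta$ to a function whose value at $\eta'$ is $2C(\eta,\eta')\al_{o(\eta')}$.
\end{proof}

\subsection{Rooted Subtrees}

For $x\in P$ we put
\[
\chi(x)=\sum_{w\in W}\eps(w)e^{wx}\Big/\sum_{w\in W}\eps(w)e^{w\rho}.
\]
So $\chi(wx)=\eps(w)\chi(x)$ for $w\in W$, and $\chi(x)=0$ if $x$ lies on a wall of a Weyl chamber.

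We regard the affine Dynkin diagram as a tree with root $0$. The path from $0$ to $u$ is denoted $[0,u]$, and $[0,u)$ is this path with $u$ removed. A \emph{rooted subtree} is a subset $\tau\subset I$, possibly empty, that contains the parent of each of its nonzero vertices. We say that $u$ is \emph{attachable} to $\tau$ if $u\notin\tau$ and $\tau\cup\{u\}$ is a rooted subtree.

Let $w_\tau$ be the product of the $r_i$ for $i\in\tau$, with parents written to the left of their children. The reduced words for $w_\tau$ differ only by commutations, so they all begin with $r_0$ if $\tau\neq\emptyset$. Hence $w_\tau A$ lies in the dominant chamber.

\begin{lemma}\label{tree}
Let $\eta\in\Sigma$ and $u=o(\eta)$, and let $\tau$ be a rooted subtree.
\begin{enumerate}
\item If $u$ is attachable to $\tau$ then $w_\tau n_u=\sum_{i\in[0,u]}n_i$, and $w_\tau\eta=w_{\tau\cup\{u\}}\eta$ is strictly dominant.
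\item If $u\notin\tau$ is not attachable to $\tau$, or if $u\in\tau$ has exactly one child in $\tau$, then $\chi(w_\tau\eta)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The only reflection hyperplane through $w_\tau\eta$ is the zero set of $w_\tau n_u$.

In case (1) we order the factors of $w_\tau$ so that those in $[0,u)$ stand on the left. The others fix $n_u$, and the formula follows. Its right hand side involves $n_0$, so the hyperplane is not a chamber wall.

In the first case of (2) we have $u\neq0$ and $w_\tau n_u=n_u$. In the second, let $c$ be the child and write $w_\tau=w_\sigma r_ur_cw'$, where $w'$ involves the strict descendants of $c$. Then $w_\tau n_u=w_\sigma r_ur_cn_u=w_\sigma n_c=n_c$. In both cases the hyperplane is a chamber wall.
\end{proof}

When $o(\eta)$ is a vertex of $\tau$ with no child in $\tau$, we write $x(\tau,\eta)=w_\tau\eta$. These strictly dominant weights are distinct for distinct pairs $(\tau,\eta)$. We put
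\[
x_\eta=x([0,o(\eta)],\eta).
\]
The labels of $\rho$ are $n_0=1-(h-q)$ and $n_i=1$ for $i\neq0$. Applying the reflections along $[0,o(\eta_\circ))$ in turn carries $\rho$ to $\eta_\circ$. Thus $x_{\eta_\circ}=\rho$.

\section{Preliminaries on Quantum Groups}

\subsection{Tilting Modules}

We work with finite dimensional $U_\zeta$-modules of type $1$ over $\C$. Note that $\zeta^2$ has order $q$. For $x\in P$ strictly dominant, $\D(x)$, $\nabla(x)$ and $L(x)$ denote the Weyl, dual Weyl and simple modules of highest weight $x-\rho$. Thus $\ch\D(x)=\chi(x)$. We use the following standard facts, which do not require $q\geq h$.

\begin{enumerate}
\item[(Q1)] The modules form a highest weight category. In particular $\Ext^j(\D(x),\nabla(y))=0$ for $j>0$, a tilting module is determined by its character, and $\D(x)$ is tilting if and only if it is simple. Tilting modules form a ribbon category \cite{AP}, \cite{Kan}, \cite{Saw}.
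\item[(Q2)] Every module $X$ is a direct sum of components $X_y$, for $y\in P\cap A$, where the composition factors $L(x)$ of $X_y$ satisfy $x\in W_qy$ \cite{A03}.
\item[(Q3)] The radical of $\D(x)$ is the first term of a filtration satisfying the sum formula \cite{AK}
\[
\sum_{j>0}\ch\D(x)^j=\sum_{\al>0}\ \sum_{0<mq<(x,\al)}\chi\bigl(x-((x,\al)-mq)\al\bigr).
\]
\item[(Q4)] The semisimplification of the category of tilting modules is a semisimple ribbon category. Its simple objects are the indecomposable tilting modules of nonzero dimension, and the other indecomposables become zero \cite{EO}.
\end{enumerate}

Minuscule Weyl modules are simple. So is the adjoint module $\D(\theta+\rho)$. Otherwise $\theta+\rho\in W_q\rho$ by (Q2), and then $2q$ divides $|\theta+\rho|^2-|\rho|^2=2h$, which is impossible as $h/2<q<h$. Hence the basic modules are tilting.

\subsection{Hopf Links}

Let $H(X,Y)$ be the invariant of the Hopf link coloured by $X$ and $Y$. Put
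\[
D(x,x';t)=\sum_{w\in W}\eps(w)\,\zeta^{2(wx,x')}e^{t(wx,x')}.
\]
At the generic parameter $\zeta e^{t/2}$ the invariant of two Weyl modules is $D(x,x';t)/D(\rho,\rho;t)$, for a suitable orientation of the link (see \cite[Section 3.3]{BK}). Weyl modules are specialisations of integral forms, so $H(\D(x),\D(x'))$ is the limit of this ratio as $t\to0$.

Let $x=w\eta$ with $w\in W_q$ and $\eta\in\Sigma$, and let $c$ be the coefficient of $n_0$ in $wn_{o(\eta)}$. We put $\kappa(x)=\eps(w)c$. This is unchanged when $w$ is replaced by $wr_{o(\eta)}$, so it depends only on $x$. By Lemma \ref{tree} (1),
\begin{equation}\label{kappa}
\kappa(x(\tau,\eta))=(-1)^{|\tau|-1}.
\end{equation}
We put $\delta_\eta=\kappa(x_\eta)$.

\begin{prop}\label{hopf}
For $x$ strictly dominant, $\dim\D(x)\neq0$ if and only if $x\in W_q\Sigma$. If $x\in W_q\eta$ and $x'\in W_q\eta'$ are strictly dominant, with $\eta,\eta'\in\Sigma$, then
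\[
H(\D(x),\D(x'))=\kappa(x)\kappa(x')\,\frac{C(\eta,\eta')}{C(\eta_\circ,\eta_\circ)}.
\]
In particular $\dim\D(x)=\kappa(x)\,\delta_\eta\dim\D(x_\eta)$.
\end{prop}

\begin{proof}
By the Weyl denominator formula, the order of vanishing of $D(x,\rho;t)$ at $t=0$ is the number of positive roots $\al$ with $(x,\al)\in q\Z$. For $x=\rho$ this number is $1$. The first claim follows, since $\dim\D(x)=H(\D(x),\D(\rho))$.

Write $x=w\eta$ and $\ga=\ov w\al_{o(\eta)}$, so that $(x,\ga)=-cq$ by (\ref{affroot}). Define $w'$, $\ga'$ and $c'$ likewise. The reflection in $\ga$ moves $x$ by an element of $qQ$. Hence the function $v\mapsto\eps(v)\zeta^{2(vx,x')}$ on $W$ changes sign under right multiplication by this reflection. It also changes sign under left multiplication by the reflection in $\ga'$. So $D(x,x';0)=0$, and only the components $-\frac{cq}{2}\ga$ of $x$ and $-\frac{c'q}{2}\ga'$ of $x'$ contribute to the derivative:
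\[
\partial_tD(x,x';0)=\frac{cc'q^2}{4}\sum_{v\in W}\eps(v)\,(v\ga,\ga')\,\zeta^{2(vx,x')}=q^2\kappa(x)\kappa(x')\,C(\eta,\eta').
\]
Dividing by the same expression at $x=x'=\rho$, which is nonzero, gives the formula.
\end{proof}

\section{The Subregular Fusion Category}

\subsection{Some Tilting Modules}

\begin{lemma}\label{jantzen}
Let $\eta\in\Sigma$ and $u=o(\eta)$.
\begin{enumerate}
\item The module $\D(x(\tau,\eta))$ is simple if and only if $\tau=[0,u]$.
\item If $\tau=[0,u]\cup\{i\}$ has one more vertex than $[0,u]$, then $\chi(x(\tau,\eta))+\chi(x_\eta)$ is the character of an indecomposable tilting module of dimension zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The hyperplanes occurring in (Q3) for $x(\tau,\eta)$ are those separating $w_{\tau\setminus\{u\}}A$ from $A$. So the terms of the sum are obtained by deleting one factor $r_j$ from $w_{\tau\setminus\{u\}}$.

Let $\tau_j$ consist of $j$ and its descendants in $\tau$. After deletion of $r_j$, the factors indexed by the strict descendants of $j$ can be moved to the far left, and they lie in $W$. The term indexed by $j$ is therefore $\pm\chi(w_{\tau\setminus(\tau_j\cup\{u\})}\eta)$. If $j\in[0,u)$ it vanishes by Lemma \ref{tree} (2). Hence the right hand side of (Q3) is
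\[
\sum_{j\in\tau\setminus[0,u]}(-1)^{|\tau_j|-1}\chi(x(\tau\setminus\tau_j,\eta)).
\]
These terms are linearly independent, which proves (1).

In case (2) put $z=x(\tau,\eta)$ and $x=x_\eta$. The sum equals $\chi(x)$, so the radical of $\D(z)$ is $L(x)=\D(x)=\nabla(x)$. By duality $\nabla(z)/L(z)\cong L(x)$. The long exact sequences and (Q1) now give
\[
\Ext^1(\D(y),\D(z))\cong\Ext^1(\D(y),L(z))\cong\begin{cases}\C&\text{if }y=x,\\0&\text{otherwise.}\end{cases}
\]
Let $0\to\D(z)\to X\to\D(x)\to0$ be nonsplit. Then $\Ext^1(\D(y),X)=0$ for all $y$, so $X$ is tilting. It is indecomposable because $\D(z)$ is not tilting. Its dimension is zero by (\ref{kappa}) and Proposition \ref{hopf}.
\end{proof}

We put $T_\eta=\D(x_\eta)$. It is a simple tilting module of nonzero dimension, and $T_{\eta_\circ}$ is the unit object.

\subsection{The Pieri Rule}

\begin{prop}\label{pieri}
The decomposition in Theorem \ref{thm1} \textup{(1)} holds up to indecomposable summands of dimension zero.
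\end{prop}

\begin{proof}
Put $u=o(\eta)$, $w=w_{[0,u]}$ and $w^-=w_{[0,u)}=wr_u$. We call $i\in I$ a \emph{side vertex} if $i\notin[0,u]$ and the parent of $i$ lies in $[0,u)$. Let $X=T_\eta\otimes V$. We have $\ch X=\sum_\mu\chi(w^-(\eta+\mu))$, summed over the weights of $V$ with multiplicity. Pairing each $\mu$ with its reflection in $\al_u$ gives
\begin{equation}\label{brauer}
\ch X=\sum_{(\mu,\al_u)=0}\chi(w^-(\eta+\mu))+\sum_{(\mu,\al_u)>0}\Bigl[\chi(w^-(\eta+\mu))+\chi(w(\eta+\mu))\Bigr].
\end{equation}
For each $\mu$ appearing here we have $\eta+\mu\in A$, with one exception. If $V$ is adjoint, $\mu=-\al_i$ and $n_i(\eta)=1$, then $\eta+\mu=r_i\eta$.

We examine the components $X_y$. If $y\notin\Sigma$ then all summands of $X_y$ have dimension zero, by Proposition \ref{hopf}.

Next let $y\in\Sigma$ with $y\neq\eta$. Then $X_y=0$ unless $y=\eta+\mu$ for a weight $\mu$ of $V$, and in that case only this $\mu$ contributes. Put $u'=o(y)$. If $u'=u$ then $\ch X_y=\chi(x_y)$. If $u'\neq u$ then $\ch X_y=\chi(w^-y)+\chi(wy)$, and Lemma \ref{tree} leaves three possibilities.
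\begin{itemize}
\item The vertex $u'$ is the parent or a child of $u$. One term vanishes and the other is $\chi(x_y)$, so $X_y\cong T_y$.
\item The vertex $u'$ is a side vertex. With $\tau=[0,u]\cup\{u'\}$ we have
\[
\ch X_y=\chi(x(\tau\setminus\{u\},y))+\chi(x(\tau,y)).
\]
The second Weyl module is not tilting, by Lemma \ref{jantzen} (1), so $X_y$ is indecomposable. It has dimension zero by (\ref{kappa}) and Proposition \ref{hopf}.
\item In every other case both terms vanish.
\end{itemize}

Finally we consider $X_\eta$, which is zero if $V$ is minuscule. If $V$ is adjoint then
\[
\ch X_\eta=\ell\,\chi(x_\eta)+\sum_{i\,:\,n_i(\eta)=1}E_i.
\]
Here $E_i=\chi(w^-r_i\eta)$ if $i$ is not adjacent to $u$, and $E_i=\chi(w^-r_i\eta)+\chi(wr_i\eta)$ if it is.

If $i$ is a side vertex then $E_i=\chi(x([0,u]\cup\{i\},\eta))$. By Lemma \ref{jantzen} (2) this is $-\chi(x_\eta)$ plus the character of an indecomposable tilting module of dimension zero. We claim that $E_i=-\chi(x_\eta)$ for all other $i$.
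\begin{itemize}
\item Let $i\notin[0,u]$. Then $r_i\in W$ commutes with $w^-$, so $\chi(w^-r_i\eta)=-\chi(x_\eta)$. If $i$ is a child of $u$, the additional term $\chi(w_{[0,i]}\eta)$ vanishes by Lemma \ref{tree} (2).
\item Let $i\in[0,u)$, and let $c$ be its child on the path. If $c\neq u$, the braid relation gives $w^-r_i=r_cw^-$, and $r_c\in W$. If $c=u$, it gives $wr_i=r_uw$, and $r_u\in W$. In the latter case the remaining term is $\chi(w_{[0,i)}\eta)$, which vanishes by Lemma \ref{tree} (2).
\end{itemize}
This proves the claim. Since characters determine tilting modules, $X_\eta$ is a sum of indecomposables of dimension zero and of copies of $T_\eta$. The number of copies is $\ell-\#\{i\mid n_i(\eta)=1\}=\#\{i\mid n_i(\eta)\geq2\}$.
\end{proof}

We join $\eta,\eta'\in\Sigma$ by an edge if $\eta'-\eta$ is a root or a weight of a minuscule module, and $o(\eta')$ is equal or adjacent to $o(\eta)$.

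\begin{lemma}\label{connected}
The graph $\Sigma$ is connected.
\end{lemma}

\begin{proof}
Let $\la\in P_+^{d_u}$ be nonzero. Either $\la$ is minuscule, or $\la-\al$ is dominant for some positive root $\al$ \cite{St}, in which case $\la-\al\in P_+^{d_u}$. By Lemma \ref{param} and induction, every $\eta$ with $o(\eta)=u$ is connected to $\rho-\varpi_u$.

The vertices $u$ with $d_u\geq0$ form a connected subdiagram. So it suffices to find one edge of $\Sigma$ for each adjacent pair $u,u'$ of them.

Suppose first that $u'$ lies on an arm with end vertex $e$, and that $u$ is the next vertex towards the branch vertex. Then $a_u-a_{u'}=a_e$, so $\eta=\rho-\varpi_u+\varpi_e$ and $\eta'=\rho-\varpi_{u'}$ both lie in $\Sigma$. The difference $\eta-\eta'$ is the sum of the $\al_i$ along the path from $e$ to $u'$, which is a root.

The only other pairs are the adjacent vertices of mark $2$ in type $D_n$. For these, $\varpi_u-\varpi_{u'}$ is a weight of the vector representation.
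\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The unit object is $T_{\eta_\circ}$. By Proposition \ref{pieri} and induction, every simple object of $\T$ is some $T_\eta$, and by Lemma \ref{connected} every $T_\eta$ occurs. This also proves (1). Part (2) follows from Proposition \ref{hopf} and Lemma \ref{invertible}. Independence of $p$ follows from the next corollary, whose proof uses only the classification of simple objects.
\end{proof}

\begin{cor}\label{KW}
Write $\chi(x_\eta)\chi(x_{\eta'})=\sum_xc_x\,\chi(x)$, with $x$ strictly dominant. The multiplicity of $T_{\eta''}$ as a summand of $T_\eta\otimes T_{\eta'}$ is
\[
\delta_{\eta''}\sum_{x\in W_q\eta''}\kappa(x)\,c_x .
\]
\end{cor}

\begin{proof}
Both numbers equal $\dim(T_\eta\otimes T_{\eta'})_{\eta''}/\dim T_{\eta''}$, the second by Proposition \ref{hopf}.
\end{proof}

This is an analogue of the Kac--Walton formula, with the integers $\kappa(x)$ in place of the usual signs.

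\section{Subregular Affine $W$-Algebras}\label{secW}

\subsection{The $S$-matrix}

Let $p\geq h$, and let $\Pi$ be the set of $\nu\in P$ such that $0<(\nu,\al)<p$ for all positive roots $\al$. We put
\[
K(\nu,\nu')=\sum_{w\in W}\eps(w)\,e^{-2\pi i\frac qp(w\nu,\nu')}.
\]
Let $F_p$ be the fusion ring of level $p-h$. It has basis $[\nu]$, for $\nu\in\Pi$, and structure constants $N_{\nu,\nu'}^{\nu''}$. For each $\nu'\in\Pi$ the map $[\nu]\mapsto K(\nu,\nu')/K(\rho,\nu')$ is a character of $F_p$.

The group $\widetilde W_+\cong P/Q$ acts on $\Pi\times\Sigma$ by affine diagram automorphisms. The element attached to a minuscule weight $\varpi_j$ sends $(\nu,\eta)$ to $(\ov\pi_j\nu+p\varpi_j,\ \ov\pi_j\eta+q\varpi_j)$, for a certain $\ov\pi_j\in W$. The function
\[
\mathcal S\bigl((\nu,\eta),(\nu',\eta')\bigr)=e^{2\pi i[(\nu,\eta')+(\nu',\eta)]}\,K(\nu,\nu')\,C(\eta,\eta')
\]
is invariant under this action in each argument.

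\begin{thm}[\cite{AvE2}, see also {\cite[Section 11]{vE}}]\label{AvE}
The vertex algebra $\W$ is rational, lisse and self-dual. Its irreducible modules $M_{\nu,\eta}$ are indexed by $(\Pi\times\Sigma)/\widetilde W_+$, and the vacuum module is $M_{\rho,\eta_*}$. The $S$-matrix of their trace functions is a constant multiple of $\varepsilon_x\varepsilon_{x'}\mathcal S(x,x')$, for certain signs $\varepsilon_x$.
\end{thm}

In \cite{AvE2} the factor attached to $q$ is written differently. One replaces $\eta,\eta'$ by $W$-conjugates $\beta,\beta'$ whose pairings with $\al_*$ lie in $q\Z$, and forms
\[
\sum_{w\,:\,w\al_*>0}\eps(w)\,\frac{(w\al_*,\xi)}{(\al_*,\xi)}\,\zeta^{2(w\beta,\beta')}
\]
for an auxiliary vector $\xi$. This is half of the same sum taken over all of $W$. Averaging over left multiplication by the reflection in $\al_*$ replaces $\xi$ by $\frac12(\al_*,\xi)\al_*$. So the sum agrees with (\ref{Cdef}) up to signs of the form allowed in Theorem \ref{AvE}.

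\subsection{Fusion Rules}

By Huang's theorem \cite{H} the entries $S_{\W,M'}$ of the $S$-matrix are nonzero, and
\begin{equation}\label{verlinde}
[M]\mapsto\bigl(S_{M,M'}/S_{\W,M'}\bigr)_{M'}
\end{equation}
embeds the fusion ring of $\W$ in a product of copies of $\C$.

For $\eta'\in\Sigma$ the Hopf link defines a character $\varphi_{\eta'}$ of $K(\T)$. By Proposition \ref{hopf} it is given by
\begin{equation}\label{phi}
\varphi_{\eta'}(t_\eta)=\frac{H(T_\eta,T_{\eta'})}{\dim T_{\eta'}}=\delta_\eta\delta_{\eta_\circ}\frac{C(\eta,\eta')}{C(\eta_\circ,\eta')}.
\end{equation}
If $p$ is coprime to $|P/Q|$, then by Lemma \ref{invertible} these characters identify $K(\T)\otimes\C$ with $\C^\Sigma$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $K(\T)$ does not depend on $p$, we may first take $p\geq h$ coprime to $|P/Q|$. The vacuum row of the $S$-matrix has no zero entry, so $\varphi_{\eta'}(t_{\eta_*})\neq0$ for all $\eta'$. Hence $t_{\eta_*}$ is invertible in $K(\T)\otimes\Q$. The elements $m_\eta=t_\eta/t_{\eta_*}$ form a basis of this algebra, with rational structure constants $b_{\eta,\eta'}^{\eta''}$.

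Now let $p$ be arbitrary. The rings $F_p$ and $K(\T)$ are graded by $P/Q$, with $[\nu]$ in degree $\nu-\rho$ and $t_\eta$ in degree $\eta-\rho$. So for each $x'=(\nu',\eta')$ the formula
\[
\psi_{x'}([\nu]\otimes t_\eta)=e^{2\pi i[(\nu-\rho,\eta')+(\nu',\eta-\rho)]}\,\frac{K(\nu,\nu')}{K(\rho,\nu')}\,\varphi_{\eta'}(t_\eta)
\]
defines a character of $F_p\otimes K(\T)$. By Theorem \ref{AvE} and (\ref{phi}),
\[
\frac{S_{M_{\nu,\eta},M_{x'}}}{S_{\W,M_{x'}}}=\pm\,\psi_{x'}([\nu]\otimes m_\eta),
\]
with a sign that depends on $(\nu,\eta)$ but not on $x'$. From (\ref{verlinde}) we deduce
\begin{equation}\label{signed}
[M_{\nu,\eta}]\,[M_{\nu',\eta'}]=\sum_{\nu'',\eta''}\pm\,N_{\nu,\nu'}^{\nu''}\,b_{\eta,\eta'}^{\eta''}\,[M_{\nu'',\eta''}].
\end{equation}

In every nonzero term we have $\nu''\equiv\nu+\nu'-\rho$ and $\eta''\equiv\eta+\eta'-\eta_*$ modulo $Q$. A nontrivial element of $\widetilde W_+$ shifts this pair of classes by $(p\varpi_j,q\varpi_j)$, which is nonzero because $(p,q)=1$. Hence the nonzero terms of (\ref{signed}) involve pairwise nonisomorphic modules. Fusion coefficients are nonnegative integers, so each coefficient in (\ref{signed}) equals $N_{\nu,\nu'}^{\nu''}|b_{\eta,\eta'}^{\eta''}|$.

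Taking $\nu=\nu'=\rho$ shows that the $b_{\eta,\eta'}^{\eta''}$ are integers. Finally $t_{\eta_*}^{-1}=\sum_{\eta''}b_{\eta_\circ,\eta_\circ}^{\eta''}t_{\eta''}$ lies in $K(\T)$.
\end{proof}

\subsection{Galois Symmetry}

\begin{lemma}\label{galois}
Suppose $(\g,q)$ is neither $(E_7,17)$ nor $(E_8,29)$. Then $a\rho\in W\eta_*+qP$ for some integer $a$ coprime to $q|P/Q|$.
\end{lemma}

\begin{proof}
In type $D_n$ we list coordinates in increasing order, so that
\[
\rho=(0,1,\dots,n-1),\qquad\eta_*=(0,1,1,2,\dots,n-2).
\]
We may reduce coordinates modulo $q$ and permute them. As one of them is zero, we may also change signs freely.

If $q=2n-3$ then $\rho$ is equivalent to $(0,1,\dots,n-2,n-2)$. Multiplication by $2$ permutes the nonzero residues up to sign, and sends $n-2$ to $-1$. So $a=q+2$ has the required property. If $q=2n-4$ then $\rho$ is equivalent to $(0,1,\dots,n-2,n-3)$. Subtracting $q(\frac12,\dots,\frac12)\in qP$ gives $\eta_*$ up to order and signs, so we take $a=1$.

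In type $E$ we have $\eta_*\in\rho+Q$. If $q=h-a_*$ then $\Sigma$ has one element, and we take $a=1$. For $y\in\rho+Q$ put
\[
e(y)=\tfrac12\bigl(|y|^2-|\eta_*|^2\bigr)\in\Z .
\]
The residue of $e(y)$ modulo $q$ is constant on $W_q$-orbits. The value of $e(a\rho)$ is $39a^2-21$ for $E_6$, $\frac14(399a^2-231)$ for $E_7$, and $310a^2-190$ for $E_8$. The last column of the following table lists the values of $e$ on the elements of $\Sigma\cap(\rho+Q)$ other than $\eta_*$, computed from Lemma \ref{param}.
\[
\begin{array}{c|c|c|c|l}
\g&q&a&e(a\rho)&e(\eta)\\ \hline
E_6&10&7&1890&8\\
E_6&11&8&2475&8,\,9,\,12,\,12,\,14,\,18\\
E_7&15&7&4830&12\\
E_7&16&13&16800&12,\,14,\,18,\,20,\,22,\,24,\,26\\
E_8&25&2&1050&20\\
E_8&26&3&2600&20,\,24,\,36,\,38,\,42\\
E_8&27&5&7560&20,\,24,\,36,\,38,\,42,\,45,\,48,\,56,\,57,\,60,\,66
\end{array}
\]
In each row $a\rho$ lies in $W_q\Sigma\cap(\rho+Q)$. Moreover $q$ divides $e(a\rho)$ and divides none of the listed values $e(\eta)$. Hence $a\rho\in W_q\eta_*$.

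There remains $(E_8,28)$, where we take $a=5$. In the standard coordinates
\[
\rho=(0,1,2,3,4,5,6,23),\quad\eta_*=(0,1,1,2,3,4,5,18),\quad\al_1=\tfrac12(1,-1,-1,-1,-1,-1,-1,1).
\]
We subtract $28\,(0,0,0,1,1,1,1,4)\in28Q$ from $5\rho$, and then apply $r_1$ twice. After each step we reorder by the Weyl group of $D_8$. This gives in turn
\[
(0,2,3,3,5,8,10,13),\qquad\tfrac12(-1,3,3,5,7,9,11,35),\qquad\eta_* .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We may assume that $p$ is coprime to $|P/Q|$. By Lemma \ref{galois} there is $\la\in P$ with $a\rho+q\la\in W_q\eta_*$. The maps $y\mapsto ay+q\la$ and $y\mapsto ay$ are $W$-equivariant permutations of $P/qQ$, and they preserve the condition $(y,\al)\in q\Z$ for each root $\al$. They therefore induce permutations $g$ and $g_0$ of $\Sigma$, with $g\eta_\circ=\eta_*$. From (\ref{Cdef}) we obtain
\[
C(g\eta,\eta')=\sigma_\eta\sigma'_{\eta'}\,\zeta^{2q(\la,\eta')}\,C(\eta,g_0\eta')
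\]
for some signs $\sigma_\eta$ and $\sigma'_{\eta'}$. By (\ref{phi}) it follows that
\[
\varphi_{\eta'}(m_{g\eta})=\pm\,\varphi_{g_0\eta'}(t_\eta),
\]
with a sign independent of $\eta'$. So $t_\eta\mapsto\pm m_{g\eta}$ is the automorphism of $K(\T)\otimes\C\cong\C^\Sigma$ that permutes the factors by $g_0$. Comparing structure constants proves the theorem.
\end{proof}

\begin{cor}
Let $\g=E_8$, let $24\leq q\leq28$, and let $p\geq30$ be coprime to $q$. Then $[\nu]\otimes t_\eta\mapsto[M_{\nu,g\eta}]$ is an isomorphism from $F_p\otimes K(\T)$ to the fusion ring of $\W$.
\end{cor}

\begin{rem}
Lemma \ref{galois} fails in the two excluded cases. For $(E_7,17)$ it would require $17\mid e(a\rho)$, that is $a^2\equiv14$, and $14$ is not a square modulo $17$. For $(E_8,29)$ the same congruence forces $a\equiv\pm13$ modulo $29$. But the representative of $13\rho$ in $A$ is $(0,1,2,2,3,4,6,22)\neq\eta_*$. In these two cases the fusion rules of $\W$ are given by Theorem \ref{thm2} together with Corollary \ref{KW}.
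\end{rem}

\begin{thebibliography}{BEEO}

\bibitem[A92]{A92} H. H. Andersen, Tensor products of quantized tilting modules, \emph{Comm. Math. Phys.} 149 (1992).

\bibitem[A03]{A03} H. H. Andersen, The strong linkage principle for quantum groups at roots of 1, \emph{J. Algebra} 260 (2003).

\bibitem[AK]{AK} H. H. Andersen and U. Kulkarni, Sum formulas for reductive algebraic groups, \emph{Adv. Math.} 217 (2008).

\bibitem[AP]{AP} H. H. Andersen and J. Paradowski, Fusion categories arising from semisimple Lie algebras, \emph{Comm. Math. Phys.} 169 (1995).

\bibitem[ABEY]{ABEY} T. Arakawa, I. Alarcon Blatt, J. van Ekeren and W. Yan, Characters and fusion rules of boundary $W$-algebras, arXiv:2509.09039.

\bibitem[AvE1]{AvE1} T. Arakawa and J. van Ekeren, Modularity of relatively rational vertex algebras and fusion rules of principal affine $W$-algebras, arXiv:1612.09100.

\bibitem[AvE2]{AvE2} T. Arakawa and J. van Ekeren, Rationality and fusion rules of exceptional $W$-algebras, \emph{J. Eur. Math. Soc.} 25 (2023), arXiv:1905.11473.

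\bibitem[BK]{BK} B. Bakalov and A. Kirillov, Jr., \emph{Lectures on tensor categories and modular functors}, Amer. Math. Soc., 2001.

\bibitem[BEEO]{BEEO} J. Brundan, I. Entova-Aizenbud, P. Etingof and V. Ostrik, Semisimplification of the category of tilting modules for $GL_n$, \emph{Adv. Math.} 375 (2020).

\bibitem[CG]{CG} A. Coste and T. Gannon, Remarks on Galois symmetry in rational conformal field theories, \emph{Phys. Lett. B} 323 (1994).

\bibitem[vE]{vE} J. van Ekeren, Notes on affine $W$-algebras, arXiv:2311.17247.

\bibitem[EO]{EO} P. Etingof and V. Ostrik, On semisimplification of tensor categories, arXiv:1801.04409.

\bibitem[FKW]{FKW} E. Frenkel, V. Kac and M. Wakimoto, Characters and fusion rules for $W$-algebras via quantized Drinfeld--Sokolov reduction, \emph{Comm. Math. Phys.} 147 (1992).

\bibitem[H]{H} Y.-Z. Huang, Vertex operator algebras and the Verlinde conjecture, \emph{Commun. Contemp. Math.} 10 (2008).

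\bibitem[Kan]{Kan} M. Kaneda, Based modules and good filtrations in algebraic groups, \emph{Hiroshima Math. J.} 28 (1998).

\bibitem[L]{L} G. Lusztig, Some examples of square integrable representations of semisimple $p$-adic groups, \emph{Trans. Amer. Math. Soc.} 277 (1983).

\bibitem[OU]{OU} V. Ostrik and A. Utiralova, A non-semisimple Witt class, arXiv:2602.10519.

\bibitem[R]{R} T. E. Rasmussen, Multiplicities of second cell tilting modules, \emph{J. Algebra} 288 (2005).

\bibitem[Saw]{Saw} S. Sawin, Quantum groups at roots of unity and modularity, \emph{J. Knot Theory Ramifications} 15 (2006).

\bibitem[St]{St} J. R. Stembridge, The partial order of dominant weights, \emph{Adv. Math.} 136 (1998).

\end{thebibliography}

\end{document}
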